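\documentclass[runningheads]{llncs}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\SetAlgorithmName{Mechanism}{Mechanism}{List of Mechanisms}

\newcommand{\sv}{\mathbf{s}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\qv}{\mathbf{q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\begin{document}
\title{Optimal Clock Auctions for Interdependent Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine how well ascending clock auctions can approximate welfare and revenue when one good is sold, without a prior, to $n$ bidders with interdependent values. We use the model of Gkatzelis, Patel, Pountourakis, and Schoepflin, with $k$ signal levels and $\ell$ expertise groups. For values that depend on the average signal of each group, their clock auctions have ratio $5\ell(k-1)$ for welfare and $10\ell(k-1)$ for revenue. We give a single clock auction with ratio $\ell k$ for both objectives, and we prove that no clock auction has a smaller ratio for either. For values that depend arbitrarily on the multiset of signals in each group, we show that the best ratio of a clock auction, for fixed $k$ and $\ell$, is $2\ell$ if $k=2$, $\Theta(\log\log n)$ if $k=3$, and $\Theta(n^{(k-3)/(k-1)})$ if $k\ge4$. Sealed-bid auctions, in contrast, achieve ratios independent of $n$, and we also find their optimal ratio for revenue.

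\keywords{Clock auctions \and Interdependent values \and Prior-free approximation.}
\end{abstract}

\section{Introduction}
We consider the sale of one good to bidders whose values are \emph{interdependent}~\cite{milgrom1982}: every bidder holds a private signal, and what the good is worth to her depends on her rivals' signals as well as her own. A standard example is the sale of a drilling lease~\cite{wilson1969}. Each firm has surveyed the site, and it may take all of the surveys to tell which firm can make the best use of it.

An ascending clock auction collects this information gradually. It asks a bidder whether her signal is at least some level, and if the answer is no, she leaves for good. With suitable prices, answering honestly is an \emph{obvious ex-post equilibrium}~\cite{li2017}, so a bidder can recognize her best action without reasoning about the rest of the auction. The difficulty for the designer is that any question may drive out the bidder who turns out to value the good most.

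Gkatzelis, Patel, Pountourakis, and Schoepflin~\cite{gpps} showed that this risk can be controlled if the signals take $k$ values and the bidders form $\ell$ expertise groups, within which signals are interchangeable. Their main result concerns \emph{shared quality functions}, where values depend only on the average signal of each group. It is a clock auction with welfare ratio $5\ell(k-1)$, and a variant with revenue ratio $10\ell(k-1)$. They also proved a lower bound of $\ell(k-1)+1$ for all ex-post incentive compatible auctions. For general valuations with $k\ge3$, their positive results are sealed-bid auctions. This leaves open what the best ratio of a clock auction is, and whether clock auctions can handle general valuations at all. In this paper we answer both questions.

\subsection{Our Results}
Section~\ref{sec:shared} treats shared quality functions, which include all instances with binary signals. We give a clock auction that, at every signal profile, sells to an optimal bidder \emph{at her full value} with probability at least $1/(\ell k)$ (Theorem~\ref{thm:upper}). It is thus an $\ell k$-approximation for welfare and revenue simultaneously. For symmetric valuations over binary signals, the ratios $5$ and $10$ of~\cite{gpps} both become $2$. We then prove that $\ell k$ is exactly optimal among clock auctions, for every $k$ and $\ell$ (Theorem~\ref{thm:lower}).

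Section~\ref{sec:general} treats general valuation functions. With three or more signal levels, no clock auction has a ratio bounded in terms of $k$ and $\ell$. We prove lower bounds of $\Omega(\log\log n)$ for $k=3$ and $\Omega(n^{(k-3)/(k-1)})$ for $k\ge4$, even with a single group (Theorem~\ref{thm:genlower}). We match them, for fixed $k$ and $\ell$, with a clock auction that repeatedly halves the region in which the histogram of signals may lie (Theorem~\ref{thm:genupper}).

Section~\ref{sec:sealed} turns to sealed-bid auctions, for which~\cite{gpps} left a gap of a factor $k$ for revenue. We close it exactly with an auction that is incentive compatible in expectation over its coins (Theorem~\ref{thm:sealed}), and up to a constant with one that is universally incentive compatible (Theorem~\ref{thm:universal}). Table~\ref{tab:results} collects the bounds. It shows that, for shared quality functions, clock auctions match sealed-bid auctions if and only if $\ell=1$.

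\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{llccc}
\hline
Format & Valuations & Welfare in~\cite{gpps} & Revenue in~\cite{gpps} & Optimal ratio for both\\
\hline
Clock & shared quality & $5\ell(k-1)$ & $10\ell(k-1)$ & $\ell k$\\
Clock & general, $k=3$ & -- & -- & $\Theta(\log\log n)$\\
Clock & general, $k\ge4$ & -- & -- & $\Theta(n^{(k-3)/(k-1)})$\\
Sealed-bid & shared quality & $5\ell(k-1)$ & $10\ell(k-1)$ & $\ell(k-1)+1$\\
Sealed-bid & general & $\ell\binom k2+1$ & $k(\ell\binom k2+1)$ & $\ell\binom k2+1$\\
\hline
\end{tabular}
\smallskip
\caption{The guarantees stated for each class in~\cite{gpps}, and the optimal ratios. The $\Theta$ bounds are for fixed $k$ and $\ell$. The lower bounds in the last two rows are from~\cite{gpps}.}
\label{tab:results}
\end{table}

\subsection{Related Work}
Classical efficiency results for interdependent values assume single-crossing~\cite{dasgupta2000}, as do the revenue guarantees of Roughgarden and Talgam-Cohen~\cite{roughgarden2016} and Chawla et al.~\cite{chawla2014}. Eden et al.\ obtained prior-free welfare approximations under approximate single-crossing~\cite{eden2018} and under submodularity over signals~\cite{eden2019}. The ratio for the latter class was improved in~\cite{amer2021,lu2022}, and Feldman~\cite{feldman2026} recently showed that it is exactly $3$ for universally truthful mechanisms. Loiseau et al.~\cite{loiseau2026} study the complexity of computing the best truthful mechanism for given valuations. These works concern direct mechanisms, and our valuations need not be submodular or approximately single-crossing. To our knowledge, the bounds of~\cite{gpps} had not been improved.

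For private values, clock auctions with general feasibility constraints were formalized by Milgrom and Segal~\cite{milgrom2020}. Following Feldman et al.~\cite{feldman2025}, Afshinmehr et al.~\cite{afshinmehr2026} proved that their optimal randomized ratio under downward-closed constraints is $\Theta(\log n/\log\log n)$. The loss there comes from the feasibility constraint. With one good and private values the English auction is efficient, so the losses that we identify are due to interdependence.

Our first auction builds on three ideas from~\cite{gpps}: guessing the group of the optimal bidder, guessing a residue class of the quality, and questioning bidders whose loss is known to be harmless. We change the modulus from $k-1$ to $k$ and decide on each single clock increment separately, which removes the need for their costly random sampling. Guessing a sum modulo the number of colors is also the classical strategy in hat puzzles, which Aggarwal et al.~\cite{aggarwal2005} connected to auction design. Our second auction starts with random sampling, as in~\cite{chawla2014,eden2019}. Our lower bounds use a construction of valuations from~\cite{loiseau2026}. They also use the familiar device of averaging over many scales, which appears in a different form in the lower bound of~\cite{feldman2026}.

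\section{Preliminaries}
There is one good and a set $N$ of $n$ bidders, partitioned into groups $N_1,\dots,N_\ell$. Bidder $i$ has a private signal $s_i\in\{0,\dots,k-1\}$, where $k\ge2$. Her valuation $v_i(\sv)\ge0$ is public and weakly increasing in every signal. Her utility is her value for what she receives minus her payment. We consider two classes of instances.
\begin{itemize}
\item With \emph{shared quality functions}, values depend only on $\qv(\sv)=(q_1,\dots,q_\ell)$, where $q_j=\sum_{i\in N_j}s_i$.
\item With \emph{general valuation functions}, values depend only on the histograms of the groups. The \emph{histogram} of $N_j$ is $\sum_{i\in N_j}e(s_i)\in\Z^{k-1}$, where $e(0)=0$ and $e(t)$ is the $t$-th unit vector for $t\ge1$.
\end{itemize}
The classes coincide for $k=2$. In either class, we call the data on which values depend the \emph{summary} of $\sv$. Let $h(\sv)$ be the bidder of highest value, with ties broken by index. She too depends only on the summary.

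An auction is an \emph{$\alpha$-approximation} for welfare (for revenue) if, at every profile $\sv$, its expected welfare (revenue) is at least $\max_i v_i(\sv)/\alpha$. A direct mechanism is \emph{ex-post incentive compatible} (IC) if truthful reporting maximizes each bidder's expected utility whenever the others are truthful. It is \emph{ex-post individually rational} (IR) if truthful reporting gives nonnegative utility. It is \emph{universally IC-IR} if both properties hold for every outcome of its coins. Under IR, revenue is at most welfare. Hence it suffices to prove upper bounds for revenue and lower bounds for welfare.

In a \emph{clock auction}, every bidder has a clock $c_i$, initially $0$, that records the highest level she has accepted. A bidder is \emph{open} if she has not exited and $c_i<k-1$. In each step the auction \emph{raises} an open bidder, who either accepts the level $c_i+1$ or exits permanently. At the end, at most one bidder who has not exited is declared the winner. A randomized clock auction is a distribution over deterministic ones. Larger or simultaneous increments can be simulated by single steps, so this covers the clock auctions over signals of~\cite{gpps}.

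As in~\cite{gpps}, performance is measured under \emph{consistent bidding}, in which bidder $i$ accepts exactly the levels up to $s_i$. A consistent bidder who is not open has $c_i=s_i$. To \emph{discover} a bidder is to raise her until she is not open. Consistent bidding is an \emph{obvious ex-post equilibrium} (OXP)~\cite{li2017} if the following holds when all other bidders are consistent. At any point where a bidder could first deviate, her best utility after deviating is at most her worst utility from remaining consistent, where best and worst range over all signals of the others that agree with the history. The next lemma is the incentive argument of~\cite{gpps} in a general form.

\begin{lemma}\label{lem:oxp}
Suppose that whenever a clock auction has a winner $i$, no other bidder is open and $i$ pays $v_i(\cv)$, and that losers pay nothing. Then consistent bidding is an OXP for every outcome of the coins, and the induced direct mechanism is universally IC-IR.
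\end{lemma}
\begin{proof}
If the others are consistent and $i$ wins, her utility is $v_i(\sv)-v_i(c_i,\sv_{-i})$. Consistent bidding keeps $c_i\le s_i$, so it always gives utility at least $0$. A first deviation is either an exit, which gives $0$, or the acceptance of a level above $s_i$, after which her utility is at most $0$. \qed
\end{proof}

Our lower bounds for clock auctions hold regardless of the payments. Logarithms are natural.

\section{Instances with Shared Quality Functions}\label{sec:shared}
In this section we show that the optimal ratio of a clock auction for shared quality functions is $\ell k$. We first present the auction. We then develop tools for analyzing arbitrary clock auctions and use them to prove the matching lower bound.

\subsection{A Clock Auction with Only Safe Raises}
Mechanism~\ref{alg:safe} guesses the group $N_j$ of the optimal bidder and a residue class $S$ modulo $k$ containing $q_j$. It discovers everyone outside $N_j$. The optimal bidder then depends only on the quality $q$ of group $j$, and we write $h(q)$ for her. Let $A\subseteq N_j$ be the current set of open bidders, and define
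\[
q_{\min}=\sum_{i\in N_j}c_i,\qquad u_i=q_{\min}+\sum_{i'\in A\setminus\{i\}}(k-1-c_{i'})\quad\text{for }i\in A .
\]
If $i$ is raised and exits, the true quality lies in $[q_{\min},u_i]$. We therefore call $i\in A$ \emph{safe} if $h(q)\ne i$ for all $q\in S\cap[q_{\min},u_i]$. A safe bidder may well be optimal, but then, if the guess is right, she will accept the next level. The auction raises safe bidders for as long as there are any.

\begin{algorithm}[ht]
\DontPrintSemicolon
Choose $j\in\{1,\dots,\ell\}$ and $z\in\{0,\dots,k-1\}$ uniformly and independently, and let $S\leftarrow z+k\Z$\;
Discover every bidder outside $N_j$\;
\While{some open bidder is safe}{
Raise the safe bidder of lowest index by one level\;
}
\If{bidder $i=h(q_{\min})$ has not exited}{Sell the good to $i$ at price $v_i(\cv)$\;}
\caption{Safe-raise auction}\label{alg:safe}
\end{algorithm}

The key fact is that the auction does not run out of safe bidders too early.

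\begin{lemma}\label{lem:safe}
If no open bidder is safe, then either $A=\emptyset$, or $A=\{h(q_{\min})\}$ and $q_{\min}\in S$.
\end{lemma}
\begin{proof}
Let $a=|A|\ge1$. Each $i\in A$ equals $h(q)$ for some $q\in S\cap[q_{\min},u_i]$, and different bidders require different values of $q$. Since $u_i\le q_{\min}+(a-1)(k-1)$, an interval of length $(a-1)(k-1)$ contains $a$ elements of $S$. These span at least $(a-1)k$, so $a=1$. The only open bidder $i$ then has $u_i=q_{\min}$, which gives $q_{\min}\in S$ and $h(q_{\min})=i$. \qed
\end{proof}

\begin{theorem}\label{thm:upper}
For shared quality functions, consistent bidding is an OXP of the safe-raise auction. At every profile, the auction sells to an optimal bidder at her full value with probability at least $1/(\ell k)$. It is therefore an $\ell k$-approximation for both welfare and revenue.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:safe}, only the winner can be open at the end, so Lemma~\ref{lem:oxp} applies.

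Fix $\sv$ and let $i^*=h(\sv)$. With probability $1/(\ell k)$ we have $i^*\in N_j$ and $q^*:=q_j(\sv)\in S$. Assume this. Whenever $i^*$ is open and $c_{i^*}=s_{i^*}$, we have $q^*\in[q_{\min},u_{i^*}]$, so she is not safe. Hence she never exits.

When the loop ends, $q_{\min}=q^*$. This is immediate if $A=\emptyset$. Otherwise, by Lemma~\ref{lem:safe}, both numbers lie in $S$ and only one bidder is open, so they differ by at most $k-1$ and must be equal. Since $\cv\le\sv$, it follows that $\cv=\sv$. Thus $i^*$ wins and pays $v_{i^*}(\sv)$. \qed
\end{proof}

The auction makes at most $n(k-1)$ raises and polynomially many evaluations of the valuations.

\subsection{What a Clock Auction Can Learn}
To build a hard instance we only need to specify who is optimal. Let $h$ be any map from summaries to bidders. Following Loiseau et al.~\cite{loiseau2026}, write $|\sv|=\sum_i s_i$ and put
\[
v_i(\sv)=n^{|\sv|}\ \text{ if } i=h(\sv),\qquad v_i(\sv)=n^{|\sv|-1}\ \text{ otherwise.}
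\]
These valuations are weakly increasing and depend only on the summary. If an auction is an $\alpha$-approximation for welfare on this instance, then
\begin{equation}\label{eq:alpha}
\frac1\alpha\le p+\frac1n,\qquad\text{where } p=\min_{\sv}\Pr[h(\sv)\text{ wins at }\sv].
\end{equation}

Fix a deterministic clock auction and a profile. The \emph{order} lists the bidders by the time of their first raise. Bidders who are never raised follow by index, except that a winner who is never raised is placed last.

\begin{lemma}\label{lem:order}
The order has the following properties.
\begin{enumerate}
\item[(a)] The next bidder to be listed is determined by the signals of those already listed.
\item[(b)] If $i$ wins at $(0,\sv_{-i})$, then $i$ is last in the order at $(t,\sv_{-i})$ for every $t$.
\item[(c)] Form an array whose $j$-th row lists the signals of $N_j$ as they appear in the order. If $\sv$ is uniformly random, the entries of this array are independent and uniform.
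\end{enumerate}
\end{lemma}
\begin{proof}
Until a new bidder is raised or the auction ends, the run depends only on the answers of bidders raised earlier. This gives (a). A bidder with signal $0$ exits at her first raise. So in (b) she is never raised, and the run does not depend on her signal. By (a), the profile can be reconstructed from the array. The map from profiles to arrays is thus an injection between sets of size $k^n$, hence a bijection, which gives (c). \qed
\end{proof}

By (b), a good auction must often leave the optimal bidder until the very end. When $a$ bidders remain unlisted, the sum of their signals is uncertain by about $\sqrt a$ in each dimension. In two dimensions there are thus about $a$ plausible outcomes, and only $a$ bidders to cover them. We show that this borderline case forces a small loss at every scale, and that the losses add up.

For the next two lemmas, fix a finitely supported random vector $\xi\in\Z^2$ whose support contains $(0,0)$, $(1,0)$, and $(0,1)$. Constants may depend on its law. Let $\mu$ be its mean and $\Sigma$ its covariance matrix, and put $\|x\|^2=x^\top\Sigma^{-1}x$. Let $Z_a$ be a sum of $a$ independent copies of $\xi$. The local limit theorem~\cite[Theorem~22.1]{bhattacharya1976} gives
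\begin{equation}\label{eq:llt}
\sup_{x\in\Z^2}\bigl|\Pr[Z_a=x]-\gamma_a(x)\bigr|=O(a^{-3/2}),\qquad
\gamma_a(x)=\frac{\exp(-\|x-a\mu\|^2/(2a))}{2\pi a\sqrt{\det\Sigma}}.
\end{equation}

\begin{lemma}\label{lem:shift}
There is a constant $C$ such that the following holds. Let $0<\eta\le\lambda$ and $a\ge Ce^{4\lambda^2}$, and let $\delta\in\Z^2$ satisfy $\|\delta\|\le\eta\sqrt a$. Then, for every $B\subseteq\Z^2$,
\[
\Pr[Z_a+\delta\in B]\le 3e^{2\eta\lambda}\Pr[Z_a\in B]+2/\lambda^2 .
\]
The same inequality holds with $Z_a$ and $Z_a+\delta$ exchanged.
\end{lemma}
\begin{proof}
Since $\mathbb{E}\|Z_a-a\mu\|^2=2a$, we have $\|Z_a-a\mu\|>\lambda\sqrt a$ with probability at most $2/\lambda^2$. Consider any $x$ with $\|x-a\mu\|\le\lambda\sqrt a$. At both $x$ and $x+\delta$, the value of $\gamma_a$ is $\Omega(e^{-2\lambda^2}/a)$. For large $C$, the error in~\eqref{eq:llt} is therefore at most $\gamma_a/2$ at both points. Moreover, $\gamma_a(x)/\gamma_a(x+\delta)\le e^{\eta\lambda+\eta^2/2}\le e^{2\eta\lambda}$. Hence $\Pr[Z_a=x]\le3e^{2\eta\lambda}\Pr[Z_a=x+\delta]$. Summing over all such $x$ with $x+\delta\in B$ proves the first claim. Applying it to $-\delta$ and $B-\delta$ proves the second. \qed
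\end{proof}

\begin{lemma}\label{lem:planar}
Fix a constant $\kappa$. Let $X=\xi_1+\dots+\xi_\nu$ be a sum of independent copies of $\xi$, let $m\le\nu$, and let $a_0=\lceil\sqrt m\rceil$. Suppose that $K_{a_0}\subseteq K_{a_0+1}\subseteq\dots\subseteq K_m$ are random subsets of $\Z^2$ such that each $K_a$
\begin{itemize}
\item is a function of $\xi_1,\dots,\xi_{\nu-a}$, and
\item has at most $\kappa a$ points in every translate of $\{1,\dots,m\}^2$.
\end{itemize}
Then $\Pr[X\in K_{a_0}]=O(1/\log\log m)$.
\end{lemma}
\begin{proof}
We may assume that $m$ is large. Put $\lambda=\lfloor\frac12\sqrt{\log\log m}\rfloor\ge2$. Then $e^{4\lambda^2}\le\log m$, so Lemma~\ref{lem:shift} applies to all $a\ge a_0$. Consider the scales $a_t=\lambda^{4t}a_0\le m$ for $0\le t\le T$, where $T=\lfloor\log(m/a_0)/(4\log\lambda)\rfloor$. The $T$ events $X\in K_{a_{t+1}}\setminus K_{a_t}$ are disjoint. Hence there are consecutive scales $b$ and $a=\lambda^4b$ with
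\[
\Pr[X\in K_a\setminus K_b]\le1/T .
\]

Let $D=\{\delta\in\Z^2:\|\delta\|\le\lambda\sqrt b\}$. This set has $\Omega(\lambda^2b)$ points and diameter $O(\sqrt m)$, so it fits in a translate of $\{1,\dots,m\}^2$. Thus $X+D$ always contains at most $\kappa b$ points of $K_b$. By averaging, some fixed $\delta\in D$ satisfies
\[
\Pr[X+\delta\in K_b]\le\kappa b/|D|=O(1/\lambda^2).
\]

Conditioning on $\xi_1,\dots,\xi_{\nu-b}$ fixes $K_a\setminus K_b$ and leaves $X$ distributed as a translate of $Z_b$. We apply Lemma~\ref{lem:shift} at scale $b$ with $\eta=\lambda$ and take expectations. Since $e^{2\lambda^2}\le\sqrt{\log m}$, this gives
\[
\Pr[X+\delta\in K_a\setminus K_b]\le3e^{2\lambda^2}/T+2/\lambda^2=O(1/\lambda^2).
\]
Adding the last two bounds shows that $\Pr[X+\delta\in K_a]=O(1/\lambda^2)$.

Finally, $\|\delta\|\le\lambda\sqrt b=\sqrt a/\lambda$. We condition on $\xi_1,\dots,\xi_{\nu-a}$ and apply the second claim of Lemma~\ref{lem:shift} at scale $a$ with $\eta=1/\lambda$, obtaining
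\[
\Pr[X\in K_{a_0}]\le\Pr[X\in K_a]\le3e^2\Pr[X+\delta\in K_a]+2/\lambda^2=O(1/\lambda^2).
\]
This is $O(1/\log\log m)$. \qed
\end{proof}

\subsection{Approximation Lower Bound for Clock Auctions}
The safe-raise auction loses a factor $\ell$ by guessing a group and a factor $k$ by guessing a residue. We now show that every clock auction must pay both factors in full.

\begin{theorem}\label{thm:lower}
For all $k\ge2$, $\ell\ge1$, and $\varepsilon>0$, there is an instance with shared quality functions on which no randomized clock auction is an $(\ell k-\varepsilon)$-approximation for welfare.
\end{theorem}
\begin{proof}
Constants in this proof depend on $k$ and $\ell$. Let $m$ be large and let $a_0=\lceil\sqrt m\rceil$. Write $\varphi_a$ for the probability mass function of a sum of $a$ independent uniform signals.

\smallskip\noindent{\bf The instance:}
Each group $N_j$ has $\nu=km^\ell$ bidders. It is split into \emph{teams} $T_{L,j}$ of size $k$, one for each \emph{label} $L\in(\Z/m\Z)^\ell$. The members of each team are numbered $0,\dots,k-1$. The label $L(x)$ of a point $x\in\Z^\ell$ has coordinates $\lfloor x_j/(k\ell)\rfloor\bmod m$. We call $x$ an \emph{anchor} if $x\in k\Z^\ell$. Its \emph{direction} $g(x)\in\{1,\dots,\ell\}$ is then defined by $g(x)\equiv\sum_jx_j/k\pmod\ell$.

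For every anchor $x$ and every $t\in\{0,\dots,k-1\}$, consider the quality vector obtained by subtracting $t$ from coordinate $g(x)$ of $x$. There we let $h$ be member $t$ of $T_{L(x),g(x)}$. No vector is assigned twice, since rounding its coordinates up to multiples of $k$ recovers $x$. Elsewhere $h$ is arbitrary.

Fix a randomized clock auction and let $p$ be as in~\eqref{eq:alpha}. Draw $\sv$ uniformly and put $X=\qv(\sv)$. A label $L$ is \emph{aligned} if, in each of the $\ell$ teams $T_{L,j}$, every member's signal equals her number. We use the following events:
\begin{itemize}
\item $W$: the point $X$ is an anchor and $L(X)$ is aligned.
\item $E_j$: the team $T_{L(X),j}$ contains one of the last $a_0$ members of $N_j$ in the order.
\end{itemize}
A nonempty sum of independent uniform signals is uniform modulo $k$, so
\[
\Pr[W]=\sum_{x\in k\Z^\ell}k^{-k\ell}\prod_{j=1}^\ell\varphi_{\nu-k}\Bigl(x_j-\tbinom k2\Bigr)=k^{-k\ell-\ell}.
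\]
In particular, $\Pr[W]$ does not depend on $m$.

\smallskip\noindent{\bf The right team must be kept:}
Fix a profile $\sv$ in $W$. If member $t$ of $T_{L(X),g(X)}$ has her signal lowered from $t$ to $0$, she is optimal at the resulting profile, and so she wins there with probability at least $p$. By Lemma~\ref{lem:order}(b), she is last in the order at $\sv$ with probability at least $p$. These $k$ events are disjoint, and each implies $E_{g(X)}$. Therefore
\begin{equation}\label{eq:step1}
\sum_{j=1}^\ell\Pr[W\cap E_j\cap\{g(X)=j\}]\ge kp\Pr[W].
\end{equation}
We fix an outcome of the coins for which~\eqref{eq:step1} holds. From now on the auction is deterministic.

\smallskip\noindent{\bf Two teams can rarely be kept:}
We claim that, for $j\ne j'$,
\begin{equation}\label{eq:step2}
\Pr[E_j\cap E_{j'}]=O(1/\log\log m).
\end{equation}
Condition on all rows of the array of Lemma~\ref{lem:order}(c) other than $j$ and $j'$. This fixes the other coordinates of $X$, and we identify the remaining plane with $\Z^2$. In this plane, $X$ is the sum of the columns $\xi_1,\dots,\xi_\nu$ of the two remaining rows. These are independent and uniform on $\{0,\dots,k-1\}^2$.

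For $a_0\le a\le m$, follow the order until one of $N_j$ and $N_{j'}$ has only $a$ unlisted members. Let $K_a$ consist of the points $x$ of the plane for which both $T_{L(x),j}$ and $T_{L(x),j'}$ have an unlisted member at that moment. These sets increase with $a$. By Lemma~\ref{lem:order}(a), $K_a$ is a function of $\xi_1,\dots,\xi_{\nu-a}$. Teams are disjoint, so the points of $K_a$ carry at most $a$ labels. A translate of $\{1,\dots,m\}^2$ has at most $(k\ell)^2$ points of each label. Finally, $E_j\cap E_{j'}$ implies $X\in K_{a_0}$, because the last $a_0$ members of both groups are unlisted at the moment that defines $K_{a_0}$. Lemma~\ref{lem:planar} with $\kappa=(k\ell)^2$ now gives~\eqref{eq:step2}.

\smallskip\noindent{\bf The direction is learned too late:}
We claim that, for every $j$,
\begin{equation}\label{eq:step3}
\Pr[W\cap E_j\cap\{g(X)=j\}]-\tfrac1\ell\Pr[W\cap E_j]\le O(a_0^{-1/2}).
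\end{equation}
Follow the order until every group has at most $a_0$ unlisted members. At that moment the set of the last $a_0$ members of each group is known. The group $N_J$ of the bidder just listed has exactly $a_0$ unlisted members; call this set $H$. Condition on the order so far and on all signals outside $H$. By Lemma~\ref{lem:order}(a), the signals in $H$ remain independent and uniform. We prove~\eqref{eq:step3} under this conditioning.

The point $X$ now lies on a known line parallel to the $J$-th axis. If the line has no anchor, then $W$ is impossible. Otherwise, split its anchors into \emph{blocks} according to the value of $\lfloor x_J/(k\ell)\rfloor$. A block consists of $\ell$ consecutive anchors with a common label $L$, and each direction occurs in it exactly once. When $X$ lies in the block, whether $E_j$ holds is determined by $L$. For an anchor $x$ in the block,
\[
\Pr[W\cap\{X=x\}]=\beta\,\varphi_{a_0-r}(x_J-y-w).
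\]
Here $y$ is the sum of the signals in $N_J\setminus H$, and $\beta\le1$ is the conditional probability that $L$ is aligned. Also, $r\le k$ is the size of $T_{L,J}\cap H$, and $w\le k^2$ is the sum of the numbers of its members. None of these quantities varies within the block.

The contribution of the block to the left side of~\eqref{eq:step3} is thus either zero, or the difference between one of these $\ell$ probabilities and their average. It is at most the variation of the function $u\mapsto\varphi_{a_0-r}(u-y-w)$ over the interval spanned by the block. These intervals are disjoint, and there are $O(1)$ possible pairs $(r,w)$. Each $\varphi_a$ is a convolution of log-concave sequences, hence unimodal, so its variation over $\Z$ is $2\max\varphi_a=O(a^{-1/2})$. Summing over the blocks proves~\eqref{eq:step3}.

\smallskip\noindent{\bf Conclusion:}
We have $\sum_j\ind{E_j}\le1+\sum_{j<j'}\ind{E_j\cap E_{j'}}$. Combining this with~\eqref{eq:step1}, \eqref{eq:step2}, and~\eqref{eq:step3} gives
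\[
kp\Pr[W]\le\frac1\ell\sum_j\Pr[W\cap E_j]+O(m^{-1/4})\le\frac{\Pr[W]}\ell+O\Bigl(\frac1{\log\log m}\Bigr).
\]
Hence $p\le1/(\ell k)+O(1/\log\log m)$. For large $m$, the theorem follows from~\eqref{eq:alpha}. \qed
\end{proof}

\section{Instances with General Valuation Functions}\label{sec:general}
We now allow values to depend arbitrarily on the histograms. The previous section settles the case $k=2$, so let $k\ge3$ and let $d=k-1$ be the dimension of a histogram. Define
\[
f_k(n)=\begin{cases}\log\log(n+16)&\text{if }k=3,\\ n^{1-2/d}=n^{(k-3)/(k-1)}&\text{if }k\ge4,\end{cases}
\]
and note that $f_k(n)\ge1$. Constants in this section depend only on $k$. We begin with the lower bound and then give an auction that matches it.

\subsection{Approximation Lower Bound for Three or More Signal Values}

\begin{theorem}\label{thm:genlower}
For every $k\ge3$ and every $n$, there is an instance with valuations symmetric in all $n$ signals on which every randomized clock auction has welfare ratio $\Omega(f_k(n))$.
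\end{theorem}
\begin{proof}
We may assume that $n$ is large. Let $m=\lfloor n^{1/d}\rfloor$ and identify $m^d$ of the bidders with the elements of $(\Z/m\Z)^d$. For $x\in\Z^d$, let $h(x)=x\bmod m$. Fix a randomized clock auction and let $p$ be as in~\eqref{eq:alpha}.

Draw $\sv$ uniformly and let $X$ be its histogram. Given $X$, the bidder $h(X)$ is fixed and the signals are exchangeable, so her signal is $0$ with probability equal to the fraction of zeros. Overall, her signal is $0$ with probability $1/k$. By Lemma~\ref{lem:order}(b),
\[
p/k\le\Pr[h(X)\text{ is last in the order}].
\]
By~\eqref{eq:alpha}, it suffices to show that the right side is $O(1/f_k(n))$ for every deterministic auction. By Lemma~\ref{lem:order}(c), the vectors $e(s_i)$, taken in the order, form an independent sequence $\xi_1,\dots,\xi_n$. Each is uniform on $\{e(0),\dots,e(d)\}$, and their sum is $X$.

\smallskip\noindent{\bf Three signal values:}
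Let $K_a$ be the set of $x\in\Z^2$ such that $h(x)$ is among the last $a$ bidders. These sets satisfy the hypotheses of Lemma~\ref{lem:planar} with $\nu=n$ and $\kappa=1$. If $h(X)$ is last then $X\in K_{a_0}$, which has probability $O(1/\log\log n)$.

\smallskip\noindent{\bf Four or more signal values:}
Condition on $\xi_1,\dots,\xi_{n-m^2}$, which determines the set of the last $m^2$ bidders. The characteristic function of each remaining vector is $\psi(\theta)=\frac1k(1+\sum_{t=1}^de^{\mathrm{i}\theta_t})$. For $\theta\in[-\pi,\pi]^d$,
\[
|\psi(\theta)|^2\le1-\frac2{k^2}\sum_{t=1}^d(1-\cos\theta_t)\le\exp\Bigl(-\frac{4\|\theta\|_2^2}{\pi^2k^2}\Bigr).
\]
By Fourier inversion on $(\Z/m\Z)^d$, each value of $X\bmod m$ has conditional probability at most
\[
m^{-d}\sum_{u\in\Z^d\cap(-m/2,\,m/2]^d}|\psi(2\pi u/m)|^{m^2}\le m^{-d}\sum_{u\in\Z^d}e^{-8\|u\|_2^2/k^2}=O(m^{-d}).
\]
So $h(X)$ is among the last $m^2$ bidders with probability $O(m^{2-d})=O(1/f_k(n))$. \qed
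\end{proof}

Since this instance is fully symmetric, the bound holds for every partition of the bidders into groups.

\subsection{A Clock Auction Based on Successive Estimates}
Mechanism~\ref{alg:halving} guesses the group $N_j$ of the optimal bidder. It sets aside a random \emph{reserve} $R\subseteq N_j$ and discovers everyone else. For a histogram $x$ of $N_j$, we write $h(x)$ for the optimal bidder given the discovered signals of the other groups. The auction maintains a box, with center $y$ and radius $r$, that should contain the true histogram of $N_j$. The \emph{candidates} of this box are
\[
U(y,r)=N_j\cap\{h(x): x\text{ is a possible histogram of }N_j\text{ and }\|x-y\|_\infty\le r\}.
\]
Reserved bidders who are not candidates can be discovered without harm. The signals of the reserved candidates are estimated from those of the candidates outside the reserve. This estimate halves the box, which releases more bidders, which in turn sharpens the next estimate. One sample thus serves all rounds.

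The parameters are a power of two $r_0\ge8$ and a probability $\sigma=\varepsilon/f_k(n)$. The constants $r_0$ and $\varepsilon\le1/2$ depend only on $k$ and are chosen in the proof of Lemma~\ref{lem:track}.

\begin{algorithm}[ht]
\DontPrintSemicolon
Choose $j\in\{1,\dots,\ell\}$ and $\tau\in\{0,\dots,k-1\}$ uniformly and independently\;
Put each bidder of $N_j$ in $R$ independently with probability $\sigma$, and discover every bidder outside $R$\;
Let $y\leftarrow0$, and let $r$ be the least power of two that is at least $\max\{n,r_0\}$\;
\While{$r>r_0$}{
Let $U\leftarrow U(y,r)$ and discover every bidder in $R\setminus U$\;
$\hat x\leftarrow\sum_{i\in N_j\setminus U}e(c_i)+\frac1{1-\sigma}\sum_{i\in U\setminus R}e(c_i)$\;
Let $r\leftarrow r/2$, and then let $y$ be a point of $r\Z^d$ nearest to $\hat x$\;
}
\If{$R\cap U(y,r_0)$ consists of a single bidder $i$}{
Discover every other bidder, and raise $i$ until $c_i\ge\tau$ or she has exited\;
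If $i$ has not exited, sell her the good at price $v_i(\cv)$\;
}
\caption{Halving auction}\label{alg:halving}
\end{algorithm}

\begin{lemma}\label{lem:track}
Fix $\sv$ and let $i^*=h(\sv)$. Conditioned on $i^*\in R$, with probability at least $1/2$ the loop ends with $R\cap U(y,r_0)=\{i^*\}$ and without $i^*$ having been raised.
\end{lemma}
\begin{proof}
The conditioning fixes $j$. Let $x^*$ be the true histogram of $N_j$. Call a pair $(y,r)$ \emph{relevant} if $r$ is the radius at the start of some iteration, $y\in r\Z^d$, and $\|y-x^*\|_\infty\le r$. There are at most $3^d$ relevant pairs for each $r$. Neither these pairs nor their sets of candidates depend on $R$.

For a relevant pair with candidate set $U$, the estimate that the auction would compute satisfies
\[
\hat x-x^*=\frac1{1-\sigma}\sum_{i\in U}\bigl(\sigma-\ind{i\in R}\bigr)e(s_i).
\]
Call the pair \emph{bad} if $\|\hat x-x^*\|_\infty>r/4$. Bidder $i^*$ contributes at most $1\le r/8$ to each coordinate, and $\sigma\le1/2$. So for a bad pair, some coordinate of $\sum_{i\in U\setminus\{i^*\}}(\sigma-\ind{i\in R})e(s_i)$ exceeds $r/16$ in absolute value. Each coordinate is a sum of independent centered terms bounded by $1$, with total variance at most
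\[
V_r=\sigma\min\{n,(3r)^d\}.
\]
By Bernstein's inequality, it exceeds $r/16$ in absolute value with probability at most
\[
2\exp\Bigl(-\frac{r^2/256}{2V_r+r/24}\Bigr)\le2e^{-r^2/(1024V_r)}+2e^{-3r/64}.
\]
Hence the probability that some relevant pair is bad is at most
\begin{equation}\label{eq:union}
2d\,3^d\sum_re^{-r^2/(1024V_r)}+2d\,3^d\sum_re^{-3r/64},
\end{equation}
where $r$ ranges over the powers of two with $r_0<r<2n$. We choose $r_0$ so that the second term is at most $1/6$. The first sum tends to $0$ as $\varepsilon\to0$, uniformly in $n$, for the following reasons.
\begin{itemize}
\item If $d=2$, then $r^2/V_r\ge f_3(n)/(9\varepsilon)$. The sum is at most $(1+\log_2n)(\log(n+16))^{-1/(9216\varepsilon)}$.
\item If $d\ge3$, put $\zeta=r/n^{1/d}$. Then $r^2/V_r=\max\{\zeta^2,\,3^{-d}\zeta^{2-d}\}/\varepsilon\ge\max\{\zeta,1/\zeta\}/(3^d\varepsilon)$. Since $\zeta$ doubles with $r$, we have $\sum_r\min\{\zeta,1/\zeta\}\le4$. Using $e^{-w}\le1/w$, the sum is at most $4096\cdot3^d\varepsilon$.
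\end{itemize}
We choose $\varepsilon$ so that the first term of~\eqref{eq:union} is at most $1/6$ and also $\varepsilon(4r_0+1)^d\le1/6$. The latter condition bounds by $1/6$ the probability that $R$ contains a member of $U(x^*,2r_0)$ other than $i^*$.

With probability at least $1/2$, then, no relevant pair is bad and $R\cap U(x^*,2r_0)=\{i^*\}$. In that case $\|y-x^*\|_\infty\le r$ holds at the start and after every iteration, since estimation and rounding each contribute at most a quarter of the old radius. Hence $i^*$ is always a candidate and is never raised. At the end, $i^*\in U(y,r_0)\subseteq U(x^*,2r_0)$, which proves the lemma. \qed
\end{proof}

\begin{theorem}\label{thm:genupper}
For general valuation functions and $k\ge3$, consistent bidding is an OXP of the halving auction, and the auction is an $O(\ell f_k(n))$-approximation for both welfare and revenue.
\end{theorem}
\begin{proof}
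All other bidders are discovered before a sale, so Lemma~\ref{lem:oxp} applies. The optimal bidder $i^*$ is in $R$ with probability $\sigma/\ell$. Given this, the event of Lemma~\ref{lem:track} has probability at least $1/2$. Independently, $\tau=s_{i^*}$ with probability $1/k$. When all three events occur, $i^*$ wins with $\cv=\sv$ and pays her full value. The ratio is therefore at most $2k\ell f_k(n)/\varepsilon$. \qed
\end{proof}

\section{Revenue of Sealed-Bid Auctions}\label{sec:sealed}
We finish with the benchmark to which clock auctions should be compared. Let $\rho=\ell(k-1)+1$ for shared quality functions and $\rho=\ell\binom k2+1$ for general valuation functions. Gkatzelis et al.~\cite{gpps} proved that, in each class, no ex-post IC auction has welfare ratio below $\rho$. We show that this ratio is attainable even for revenue.

A \emph{claim} at $\sv$ is a pair $(i,t)$ with $t\le s_i$ and $h(t,\sv_{-i})=i$. To \emph{honor} the claim is to sell the good to $i$ at price $v_i(t,\sv_{-i})$. The welfare auction of~\cite{gpps} counts the bidders who have a claim. The same count bounds the number of claims themselves.

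\begin{lemma}\label{lem:claims}
Distinct claims $(i,t)$ at $\sv$ give profiles $(t,\sv_{-i})$ with distinct summaries. In particular, there are at most $\rho$ claims at $\sv$.
\end{lemma}
\begin{proof}
The summary determines $i$ through $h$, and then $t$ through the sum of all signals. Lowering at most one signal of $\sv$ produces at most $\rho$ different summaries. \qed
\end{proof}

\begin{theorem}\label{thm:sealed}
There is a sealed-bid auction that is ex-post IC in expectation over its coins, IR for every outcome of its coins, and a $\rho$-approximation for both welfare and revenue.
\end{theorem}
\begin{proof}
Honor each claim at the reported profile with probability $1/\rho$, which is feasible by Lemma~\ref{lem:claims}. If the others are truthful and $i$ reports $s_i'$, her expected utility is
\[
\frac1\rho\sum_{t\le s_i':\ h(t,\sv_{-i})=i}\bigl(v_i(\sv)-v_i(t,\sv_{-i})\bigr).
\]
Terms with $t\le s_i$ are nonnegative and terms with $t>s_i$ are nonpositive, which gives IC and IR. For $i=h(\sv)$, the pair $(i,s_i)$ is a claim, and honoring it extracts the optimal welfare. \qed
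\end{proof}

For universal incentive compatibility, the choices made at different profiles must be coordinated. We do this with the Sidon set of Erd\H{o}s and Tur\'an~\cite{erdos1941}, cut into one piece per group as in standard constructions of difference triangle sets. This improves the revenue ratio of~\cite{gpps} from order $\ell k^3$ to the optimal order $\ell k^2$.

\begin{theorem}\label{thm:universal}
For general valuation functions, there is a universally IC-IR sealed-bid auction that is a $4\ell k^2$-approximation for both welfare and revenue.
\end{theorem}
\begin{proof}
Take a prime $P$ with $\ell k<P\le2\ell k$, and let $w_u=2Pu+(u^2\bmod P)$ for $0\le u<P$. The differences $w_u-w_{u'}$ with $u>u'$ are positive and pairwise distinct. Indeed, such a difference is at distance less than $P$ from $2P(u-u')$, so it determines $u-u'$. Its residue modulo $P$ then determines $u+u'$ modulo $P$. Since $P$ is odd, this determines $u$ and $u'$.

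Let $Q=2Pk\le4\ell k^2$ and define $F(\sv)=\sum_j\sum_{i\in N_j}w_{(j-1)k+s_i}$. For a claim $(i,t)$ at $\sv$, the drop $F(\sv)-F(t,\sv_{-i})$ lies in $[0,Q)$. It is zero only if $t=s_i$, and otherwise it determines $s_i$, $t$, and the group of $i$. In both cases it determines the summary of $(t,\sv_{-i})$. By Lemma~\ref{lem:claims}, distinct claims at $\sv$ therefore have distinct values of $F(t,\sv_{-i})\bmod Q$.

The auction draws a uniform residue $z$ modulo $Q$ and honors the claim with $F(t,\sv_{-i})\equiv z$, if there is one. Fix $z$ and $\sv_{-i}$. At most one $t$ satisfies both $F(t,\sv_{-i})\equiv z$ and $h(t,\sv_{-i})=i$. Bidder $i$ wins exactly when this $t$ exists and she reports at least $t$, and she then pays $v_i(t,\sv_{-i})$. Since $v_i$ is weakly increasing, this rule is IC and IR. The claim $(h(\sv),s_{h(\sv)})$ is honored with probability $1/Q$, which gives the ratio. \qed
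\end{proof}

\end{document}
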